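\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Factorization without local coordinates]{Factorization for retract
rational groups without local coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short, elementary proof of
Krashen's theorem that factorization, in the sense of field patching,
holds for every connected retract rational group (\cite{Kr},
Theorem~5.1.1). That theorem extends the result of Harbater, Hartmann and
Krashen for rational groups (\cite{HHK}, Theorem~3.6), and it implies a
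local-global principle for varieties on which such a group acts
transitively.

In all that follows, $T$ is a complete discrete valuation ring with
uniformizer $t$, fraction field $K$ and residue field $k$, and $F$ is a
function field in one variable over $K$.

The patching method of \cite{HH} attaches to a model of $F$ three finite
products of fields, with $F \subset F_1, F_2 \subset F_0$. Factorization
for a group $G$ is the equality $G(F_0) = G(F_1)G(F_2)$. If $G$ is retract
rational, we have rational maps $i : G \dra \A^n$ and $p : \A^n \dra G$
with $pi = \mathrm{id}$. The main problem is then to write an element $g$
near the identity as $p(v)p(w)$, with $v$ defined over $F_1$ and $w$ over
$F_2$. There are two ways to go about this.

\medskip\noindent
\textbf{Solving in a chart:} The proofs known to us pass to the projective
line by Weil restriction, choose $\dim G$ local coordinates on $G$, and
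show that the group law in these coordinates, restricted to suitable $v$
and $w$, takes all small values. For rational groups the coordinates are
given, and the last step rests on estimates for power series (\cite{HHK},
Section~2). For retract rational groups the coordinates have to be
constructed. This is done in \cite{Kr}, Sections~5.2, 5.3 and~5.5, by
putting the retraction into a standard position and proving an inverse
function theorem. The most economical version we know is that of Gille and
Parimala (\cite{GP}, Section~3), which treats $R$-trivial points of
arbitrary reductive groups. They cut a parametrization down to an \'etale
one, invert it locally, and apply the implicit function theorem for Banach
spaces.

\medskip\noindent
\textbf{Carrying a remainder:} We instead maintain an exact identity
\[ g = p(v)\,p(b)\,p(w) \]
in the group. We split $b$ as $v' + w'$, add $v'$ to $v$ and $w'$ to $w$,
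and use $i$ to read off the new remainder $b$. The new remainder is a
rational function of $(v,w,v',w')$ which visibly vanishes on three
coordinate subspaces, and this alone shows that each step gains a power of
$t$ (see Lemma~\ref{remainder}). It makes no difference whether $n$
exceeds $\dim G$.

\medskip
The resulting proof uses no chart, no derivative, no Taylor estimate, no
inverse or implicit function theorem, and no Weil restriction. It consists
of Lemma~\ref{additive} and Section~\ref{factorization section}, and takes
from the literature on patching only the construction of the fields.

Several of its ingredients are borrowed. Keeping the error as a group
element near the identity is the classical device of Cartan's lemma on
holomorphic matrices \cite{Ca}. The additive updating of $v$ and $w$ comes
from \cite{HH}, Proposition~3.2 and \cite{HHK}, Theorem~2.5. The passage
from small elements to arbitrary ones adapts the density argument of
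\cite{HHK}, Theorem~3.2 and \cite{Kr}, Theorem~5.4.3.
Lemma~\ref{additive} extends \cite{Kr}, Lemma~3.4.4 from the line to any
model by a standard twisting argument. What we believe to be new is the
remainder map of Lemma~\ref{remainder}, and its use in place of a chart.

\section{Patches and local-global principles}

\subsection{Fields associated to patches}

We recall the setting of \cite{HH}, Section~6. We impose no condition on
the closed fiber; for this generality see \cite{HHK2}, Section~3.1.

\begin{defn}[Models]
A \textbf{model} of $F$ is a connected normal $T$-scheme $\wh X$ with
function field $F$, together with a finite $T$-morphism $f : \wh X \to
\PP^1_T$. We write $x \in F$ for the coordinate on $\PP^1_T$, $S$ for the
finite set of points above $\infty \in \PP^1_k$, and $\mathcal U$ for the
set of connected components of the complement of $S$ in the closed fiber.
\end{defn}

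Fix a model $\wh X$ for the rest of the paper.

\begin{defn}[Patches, branches, and their fields]
For $P \in S$, let $\wh R_P$ be the complete local ring of $\wh X$ at $P$.
For $U \in \mathcal U$, let $\wh R_U$ be the $t$-adic completion of the
ring of elements of $F$ regular at every point of $U$. These rings are
normal domains. A \textbf{branch} at $P$ is a height one prime $\wp$ of
$\wh R_P$ containing $t$, and $\wh R_\wp$ is the completion of the discrete
valuation ring $(\wh R_P)_\wp$. The fraction fields of $\wh R_P$, $\wh
R_U$, $\wh R_\wp$ are denoted by $F_P$, $F_U$, $F_\wp$.
\end{defn}

A branch $\wp$ at $P$ lies over a generic point of the closed fiber. If
this point belongs to $U$, we say that $\wp$ lies on $U$, and we then have
natural inclusions $\wh R_P, \wh R_U \subset \wh R_\wp$. Put
\[ \wh R_1 = \prod_{P \in S} \wh R_P, \qquad
   \wh R_2 = \prod_{U \in \mathcal U} \wh R_U, \qquad
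   \wh R_0 = \prod_{\wp} \wh R_\wp, \]
where $\wp$ runs over the finitely many branches at points of $S$. These
three rings are $t$-adically complete. Let $F_1, F_2, F_0$ be the
corresponding products of fields. Every $P$ and every $U$ carries a
branch, so $F \subset F_1, F_2 \subset F_0$.

We give $F_0 = \wh R_0[1/t]$ the product of the valuation topologies, in
which the sets $t^j \wh R_0$ form a basis of neighborhoods of $0$. A point
of a scheme over $F_1$, $F_2$ or $F_0$ is a tuple of points over the
factors. In particular, for an open subscheme $Z \subset \A^n_F$,
\begin{equation}\label{open points}
Z(F_0) \cap F_1^n = Z(F_1), \qquad Z(F_0) \cap F_2^n = Z(F_2),
\end{equation}
since whether a point lies in $Z$ is unaffected by extending its field.

\subsection{The local-global principle}

\begin{defn}[Retract rationality, see \cite{Sa}]
An $F$-variety $G$ is \textbf{retract rational} if for some $n$ there are
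rational maps $i : G \dra \A^n_F$ and $p : \A^n_F \dra G$ such that $pi$
is defined and equal to the identity on a dense open subset of $G$.
\end{defn}

We say that an algebraic group $G$ \textbf{acts transitively} on an
$F$-variety $H$ if $G(L)$ is transitive on $H(L)$ for all fields $L
\supset F$. The main application of factorization is the following.

\begin{thm}[Local-global principle (\cite{Kr}, Theorem~2.2.4)]
\label{local global}
Assume that $S$ contains the singular points of the reduced closed fiber.
Let $G$ be a connected retract rational algebraic group over $F$, acting
transitively on an $F$-variety $H$. Then $H$ has an $F$-point if and only
if it has a point over each $F_P$ and each $F_U$.
\end{thm}

The assumption on $S$ is part of the definition of a model in \cite{Kr}.
We deduce this theorem from Theorem~\ref{main} directly after stating the
latter.

\subsection{Properties of $\wh R_0, \wh R_1, \wh R_2$}

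Both facts that we need about the patches come from one computation modulo
$t$.

\begin{lem}[Density and additive decomposition]\label{additive}
\mbox{}
\begin{enumerate}
\item $F_1$ is dense in $F_0$.
\item There are $t$-adically complete $T$-submodules $V \subset F_1 \cap
\wh R_0$ and $W \subset F_2 \cap \wh R_0$ with $V + W = \wh R_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P \in S$. Since $f$ is finite, $x^{-1}$ is a parameter of the
one-dimensional local ring $\wh R_P/t\wh R_P$. Inverting it gives an
Artinian ring whose primes are the branches at $P$, and which is therefore
the product of its localizations $\wh R_\wp/t\wh R_\wp$. Hence $x$ is a
unit of $\wh R_0$, and
\begin{equation}\label{localization}
\wh R_0/t\wh R_0 \text{ is obtained from } \wh R_1/t\wh R_1
\text{ by inverting } x^{-1}.
\end{equation}
Thus $\wh R_0 = \wh R_1[x] + t\wh R_0$. It follows that $\wh R_1[x]$ is
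dense in $\wh R_0$, and inverting $t$ gives (1).

Let $\Spec A$ and $\Spec B$ be the preimages under $f$ of $\Spec
T[x^{-1}]$ and $\Spec T[x]$, so that $A \subset \wh R_1$ and $B \subset
\wh R_2$. Choose generators $e_1, \ldots, e_r$ of $A$ as a
$T[x^{-1}]$-module. As $A \subset B[x^{-1}]$, there is an $N \geq 0$ with
$x^N e_\ell \in B$ for all $\ell$. Set
\[ V = \wh R_1, \qquad W = x^{-N}\wh R_2. \]
The ring $\wh R_1/t\wh R_1$ is the $x^{-1}$-adic completion of $A/tA$, so
the $e_\ell$ generate it as a $k[[x^{-1}]]$-module. By
\eqref{localization},
\[ \wh R_0/t\wh R_0 = \sum_\ell k((x^{-1}))\,e_\ell
 = \sum_\ell k[[x^{-1}]]\,e_\ell + \sum_\ell k[x]\,e_\ell. \]
On the right, the first sum is the image of $V$ and the second lies in the
image of $W$. So $\wh R_0 = V + W + t\wh R_0$. Iterating, we write any
element of $\wh R_0$ as $\sum t^j v_j + \sum t^j w_j$ with $v_j \in V$ and
$w_j \in W$. These series converge in $V$ and $W$, which proves (2).
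\end{proof}

\section{Local-global principles and factorization}

\subsection{From factorization to rational points}

\begin{defn}[Factorization]
\textbf{Factorization holds} for an algebraic group $G$ over $F$, with
respect to $\wh X$, if $G(F_0) = G(F_1)G(F_2)$. Explicitly, for any family
of elements $g_\wp \in G(F_\wp)$ there should exist $g_P \in G(F_P)$ and
$g_U \in G(F_U)$ with $g_\wp = g_P g_U$ for each branch $\wp$ at $P$ on
$U$.
\end{defn}

The next proposition is the usual argument of \cite{HHK}, Theorem~3.7 and
\cite{Kr}, Proposition~4.1.4. It plays no part in the proof of
factorization. It uses the intersection property (\cite{HH}, 6.3): if $S$
contains the singular points of the reduced closed fiber, then $F_1 \cap
F_2 = F$ inside $F_0$.

\begin{prop}\label{points}
Assume that $S$ contains the singular points of the reduced closed fiber,
that factorization holds for $G$, and that $G$ acts transitively on $H$.
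If $H(F_1)$ and $H(F_2)$ are nonempty, then so is $H(F)$.
\end{prop}

\begin{proof}
Take $h_1 \in H(F_1)$ and $h_2 \in H(F_2)$. By transitivity and
factorization, $h_1 = g_1 g_2 h_2$ in $H(F_0)$ for some $g_1 \in G(F_1)$
and $g_2 \in G(F_2)$. Passing to $g_1^{-1}h_1$ and $g_2h_2$, we may assume
that $h_1$ and $h_2$ agree over $F_0$.

Let $\Spec C \subset H$ be an affine open set meeting the image of $h_1$.
Its preimages under $h_1$ and $h_2$ correspond to idempotents of $F_1$ and
$F_2$ which agree in $F_0$. They give a nonzero idempotent of $F_1 \cap
F_2 = F$, and so are equal to $1$. Thus $h_1$ and $h_2$ are homomorphisms
$C \to F_1$ and $C \to F_2$ which agree in $F_0$, and they define a
homomorphism $C \to F$.
\end{proof}

\section{Factorization for retract rational groups}
\label{factorization section}

\subsection{Overview and preliminaries}

We now come to the main theorem.

\begin{thm}[\cite{Kr}, Theorem~5.1.1]\label{main}
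Let $\wh X$ be any model of $F$, and let $G$ be a connected retract
rational algebraic group over $F$. Then factorization holds for $G$ with
respect to $\wh X$.
\end{thm}

Together with Proposition~\ref{points}, this gives the nontrivial
implication of Theorem~\ref{local global}.

To prove Theorem~\ref{main}, we first move the retraction to the identity.
By definition there are nonempty open sets $Y \subset G$ and $Z \subset
\A^n_F$ and morphisms
\[ i : Y \to Z, \qquad p : Z \to G, \qquad p(i(y)) = y. \]
Since $F$ is infinite, the nonempty open set $p^{-1}(Y) \subset \A^n_F$
has an $F$-point. Its image is a point $y_0 \in Y(F)$. Replace $Y$ by
$y_0^{-1}Y$, $Z$ by $Z - i(y_0)$, and the two maps by
\[ y \mapsto i(y_0y) - i(y_0), \qquad z \mapsto y_0^{-1}\,p(z + i(y_0)). \]
We may thus assume from now on that $1 \in Y$, $i(1) = 0$ and $p(0) = 1$.

\subsection{The remainder map}

For $v, w, v', w' \in \A^n$, put
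\[ E(v,w,v',w') =
 i\Bigl(p(v+v')^{-1}\; p(v)\,p(v'+w')\,p(w)\; p(w+w')^{-1}\Bigr). \]
This is a morphism $\Omega \to Z$, where $\Omega \subset \A^{4n}_F$ is the
open set on which the five arguments of $p$ lie in $Z$ and the product
lies in $Y$. The origin belongs to $\Omega$. Because $pi$ is the identity,
on $\Omega$ we have
\begin{equation}\label{step}
p(v)\,p(v'+w')\,p(w) = p(v+v')\;p\bigl(E(v,w,v',w')\bigr)\;p(w+w').
\end{equation}

\begin{lem}[The remainder gains a power of $t$]\label{remainder}
There is an integer $m \geq 1$ with the following property. If $j \geq m$,
$v, w \in t^m\wh R_0^n$ and $v', w' \in t^j\wh R_0^n$, then $(v,w,v',w')
\in \Omega(F_0)$ and
\[ E(v,w,v',w') \in t^{j+1}\wh R_0^n. \]
In particular, $t^m \wh R_0^n \subset Z(F_0)$.
\end{lem}

\begin{proof}
Choose polynomials $D, Q_1, \ldots, Q_n$ over $F$ such that $D(0) = 1$,
the open set $\{D \neq 0\}$ lies in $\Omega$, and $E = (Q_1/D, \ldots,
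Q_n/D)$ on this set. On each of the three subspaces
\[ \{v' = w' = 0\}, \qquad \{v = w = w' = 0\}, \qquad
   \{v = w = v' = 0\}, \]
the product defining $E$ cancels to $1$, so that $E = 0$ there. Hence each
$Q_\ell$ restricts to the zero polynomial on these subspaces. By the
first, every monomial of $Q_\ell$ contains a primed variable. By the other
two, no monomial of $Q_\ell$ is just a single primed variable. So
\emph{every monomial of $Q_\ell$ is divisible by the product of a primed
variable and one further variable.}

Choose $m \geq 1$ such that all coefficients of $D$ and of the $Q_\ell$
lie in $t^{1-m}\wh R_0$. At a point as in the statement, the value of $D$
lies in $1 + t^{1-m}t^m\wh R_0 = 1 + t\wh R_0$. It is therefore a unit of
$\wh R_0$, and the point lies in $\Omega(F_0)$. The value of $Q_\ell$ lies
in $t^{1-m}\,t^j\,t^m\wh R_0 = t^{j+1}\wh R_0$, as required. For the last
assertion, take $w = v' = w' = 0$.
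\end{proof}

\subsection{Factorization}

Fix $V, W$ as in Lemma~\ref{additive} and $m$ as in Lemma~\ref{remainder}.

\begin{prop}[Factorization near the identity]\label{small}
For every $b \in t^m\wh R_0^n$ there are $v \in Z(F_1)$ and $w \in Z(F_2)$
with $p(b) = p(v)p(w)$.
\end{prop}

\begin{proof}
We construct $v_j \in t^mV^n$, $w_j \in t^mW^n$ and $b_j \in t^j\wh
R_0^n$, for $j \geq m$, such that
\begin{equation}\label{invariant}
p(b) = p(v_j)\,p(b_j)\,p(w_j).
\end{equation}
Begin with $v_m = w_m = 0$ and $b_m = b$. Given the $j$th triple, use
Lemma~\ref{additive}(2) to write $b_j = v' + w'$ with $v' \in t^jV^n$ and
$w' \in t^jW^n$, and set
\[ v_{j+1} = v_j + v', \qquad w_{j+1} = w_j + w', \qquad
   b_{j+1} = E(v_j, w_j, v', w'). \]
By Lemma~\ref{remainder}, $b_{j+1}$ is defined and lies in $t^{j+1}\wh
R_0^n$. By \eqref{step}, the new triple again satisfies \eqref{invariant}.

As $V$ and $W$ are complete, the triples $(v_j, b_j, w_j)$ converge to
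$(v, 0, w)$ with $v \in t^mV^n$ and $w \in t^mW^n$. Both $v$ and $w$ lie
in $Z(F_0)$ by Lemma~\ref{remainder}, so $v \in Z(F_1)$ and $w \in Z(F_2)$
by \eqref{open points}. Over each $F_\wp$, equation \eqref{invariant} is a
Zariski closed condition on a point of $Z^3$, and so it holds for the
limit. Thus $p(b) = p(v)p(0)p(w) = p(v)p(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g = (g_\wp) \in G(F_0)$. A connected algebraic group is geometrically
irreducible, so over $F_\wp$ the open sets $Y$ and $g_\wp Y^{-1}$ meet.
Since the image of $p$ contains $Y$, it follows that $p^{-1}(g_\wp
Y^{-1})$ is a nonempty open subset of $\A^n_{F_\wp}$, and hence has an
$F_\wp$-point. These points together give $a_0 \in Z(F_0)$ with
$p(a_0)^{-1}g \in Y(F_0)$. With $c_0 = i(p(a_0)^{-1}g)$, we have $g =
p(a_0)p(c_0)$.

Now consider
\[ (a, c) \longmapsto b = i\bigl(p(c)^{-1}p(a)^{-1}g\bigr). \]
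Over each $F_\wp$ this is a rational map $\A^{2n} \dra \A^n$ which is
regular at $(a_0, c_0)$, with value $0$. It is therefore defined and
continuous on a neighborhood of $(a_0, c_0)$ in $F_0^{2n}$. By
Lemma~\ref{additive}(1) and \eqref{open points}, we can choose $a, c \in
Z(F_1)$ for which $b$ is defined and lies in $t^m\wh R_0^n$. Then
Proposition~\ref{small} gives $v \in Z(F_1)$ and $w \in Z(F_2)$ with
\[ g = p(a)\,p(c)\,p(b) = \bigl(p(a)\,p(c)\,p(v)\bigr)\cdot p(w)
 \in G(F_1)\,G(F_2). \qedhere \]
\end{proof}

\end{document}
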